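\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}{Invariant}

\newcommand{\Push}{\textsc{Push}}
\newcommand{\Pop}{\textsc{Pop}}
\newcommand{\Dec}{\textsc{DecreaseKey}}
\newcommand{\Fix}{\textsc{Fix}}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\title{Universally Optimal Dijkstra by Counting in Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with $n$ vertices, $m$ positively weighted edges, and a
source $s$. Dijkstra's algorithm sorts the vertices by their distance from $s$.
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek [FOCS~'24] proved that a
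suitable heap makes it \emph{universally optimal}: on each individual graph,
its worst-case time over all weightings is within a constant factor of the best
possible. Van der Hoog, Rotenberg, and Rutschmann [ESA~'25] simplified the
argument. Both proofs build a heap in which recently pushed elements are cheap
to pop, and then relate the lifetimes of the elements to the number of possible
outputs.

We give a simpler proof that needs neither step. Our heap is an ordinary binary
counter of Fibonacci heaps, in which a carry reinserts elements one at a time.
The carries themselves certify the lower bound: if we group the vertices by the
push that last moved them, then the groups can be permuted independently, and
every resulting order is a possible output. The inequality $z^p\le p!\,e^z$
turns this observation into universal optimality.
\end{abstract}

\section{Introduction}

We are given a directed or undirected graph $G=(V,E)$ with $n$ vertices, $m$
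positively weighted edges, and a source $s$, and we want to list the vertices
by increasing distance from $s$. With a Fibonacci heap~\cite{FT87}, Dijkstra's
algorithm~\cite{Dij59} does so in $O(m+n\log n)$ time. No comparison-based
algorithm beats this bound on all graphs, but on a particular graph there may
be far fewer than $n!$ orders to choose from. An algorithm is
\emph{universally optimal} if it is, up to a constant factor, worst-case
optimal on each graph separately.

Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT24} proved
that Dijkstra's algorithm has this property when it uses a \emph{working-set
heap}, that is, a heap in which an element is cheap to pop if it was pushed
recently. Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR25} gave the
simplest proof that we know of, and the revised version~\cite{HHRTTrev} of the
original paper argues along similar lines. Later work also builds on
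working-set heaps. Berendsohn~\cite{Ber25} rederives the theorem in the setting
of antimatroids. Haeupler, Hlad\'ik, Rozho\v{n}, and Tarjan~\cite{HHRT26} show
that most definitions of a working-set heap are equivalent. Van der Hoog,
Iacono, Rotenberg, and Rutschmann~\cite{HIRR26} implement one on a pointer
machine, with inverse-Ackermann overhead.

\paragraph{Contribution.}
We prove the main theorem of~\cite{HRR25}, in the same model, without any
notion of working set, age, or lifetime. Both halves of the proof become
simpler.

For the upper bound (Section~\ref{sec:heap}), we keep one Fibonacci heap for
each bit of a counter that counts pushes. A carry empties the lower heaps into
a higher one, element by element. We make no attempt to keep young elements
apart from old ones. An element only moves upwards, so all work spent on it,
apart from key decreases, is charged to the level at which it is popped.

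For the lower bound (Section~\ref{sec:universal}), we observe that the heap has
already done the combinatorial work. Let $V_t$ be the set of vertices that the
$t$-th push puts into their final Fibonacci heap. These sets determine the
running time bound, and they also exhibit $\prod_t |V_t|!$ possible outputs.
A single chain of inequalities compares the two quantities. This is our main
new point. The only results that we import are the correctness of Dijkstra's
algorithm and the classical bounds for Fibonacci heaps.

\section{Preliminaries}

We use the setting of~\cite{HRR25}. Every vertex is reachable from $s$, and we
consider positive weightings $w$ under which all distances from $s$ are
distinct. An undirected edge may be traversed in both directions. Algorithms
run on a word RAM and access the weights only through additions and
comparisons, at unit cost. As in~\cite{HRR25}, every algorithm is charged
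$\Omega(n+m)$ time for reading its input. Logarithms are binary.

For an algorithm $A$ that sorts the vertices by distance, let
\[
  \mathrm{Universal}(A,G,s)=\max_w\ \mathrm{Runtime}(A,G,s,w).
\]
We call $A$ \emph{universally optimal} if, for some constant $c$, we have
$\mathrm{Universal}(A,G,s)\le c\cdot\mathrm{Universal}(A',G,s)$ for all $G$,
all $s$, and all correct algorithms $A'$.

\subsection{Dijkstra's algorithm}

A heap stores elements with keys. The operation $\Push(x,y)$ inserts $x$ with
key $y$, the operation $\Dec(x,y)$ lowers the key of $x$ to $y$, and $\Pop()$
removes and returns an element of minimum key.

Dijkstra's algorithm starts by pushing $s$ with key $0$. As long as the heap is
nonempty, it pops a vertex $u$, say with key $d(u)$, outputs $u$, and scans the
edges $(u,v)$. If $v$ has never been pushed, it pushes $v$ with key
$d(u)+w(u,v)$. If $v$ is in the heap with a key larger than this value, it
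decreases the key to this value. The vertices are popped in order of
distance~\cite{Dij59}. Each vertex is pushed once and popped once, there are
$O(m)$ key decreases, and the work outside the heap takes $O(n+m)$ time.

\begin{fact}[Fredman and Tarjan~\cite{FT87}]\label{fact:fib}
An initially empty Fibonacci heap supports {\normalfont\Push},
{\normalfont\Dec}, and reading the minimum key in amortized $O(1)$ time, and
{\normalfont\Pop} in amortized $O(1+\log N)$ time, where $N$ is its current
size.
\end{fact}

A Fibonacci heap is a linked forest with one node per element, so we can also
list its elements and replace it by a new empty heap in $O(1+N)$ time.

\subsection{Earlier proofs of universal optimality}\label{sec:earlier}

Let $a_x$ be the number of pushes that precede the push of $x$, and let $b_x$
be the number of pushes that precede its pop. In~\cite{HRR25}, a heap is called
\emph{timestamp optimal} if \Push{} and \Dec{} take amortized constant time and
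popping $x$ takes amortized $O(1+\log(b_x-a_x))$ time. This is a variant of
Iacono's working-set bound~\cite{Iac00}. The heap of~\cite{HRR25} keeps one or
two Fibonacci heaps of each capacity $2^j$, so that large heaps contain only
old elements. It melds these heaps, labels each with an interval of time, and
searches the intervals to locate an element. The analysis then shows that any
choice of distinct reals from the intervals $[a_x,b_x]$ yields a possible
output. It counts these outputs by a lemma from~\cite{CFJJM10,HHIRTT25}, which
is proved by random sampling and Stirling's formula.

We reuse several known ideas. Rebuilding along a binary counter is the
logarithmic method of Bentley and Saxe~\cite{BS80}; the heaps
of~\cite{HRR25,HIRR26} use redundant versions of it. The bitstring of suffix
minima that locates the smallest key is taken from~\cite{HRR25}; see
also~\cite{HHRTTrev}. Both of these papers realize an order by using
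differences of ranks as weights. Bounding the number of outputs by a product of
factorials goes back to the barrier sequences of~\cite{HHRTT24}, which are
extracted from the lifetimes by a separate greedy argument. Finally, McDiarmid,
Penman, and Iliopoulos~\cite{MPI16} count the linear extensions of a random
interval order by grouping its intervals at dyadic points. Our sets $V_t$ can
be seen as a grouping of this kind.

\section{Binary counter heaps}\label{sec:heap}

We describe a heap $H$ for a sequence of operations with $n$ pushes, where $n$
is known in advance. For an integer $t\ge1$, let $\nu(t)$ be the position of
its lowest $1$-bit, that is, the largest $j$ such that $2^j$ divides $t$.

\paragraph{Our data structure.}
Let $K=\lfloor\log n\rfloor+1$. We keep the number $t$ of pushes so far, and we
distribute the elements over Fibonacci heaps $F_0,\dots,F_K$. An element of
$F_j$ has \emph{level} $j$. Whenever we insert an element into a Fibonacci
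heap, we store its level and a pointer to its node. The heap $F_K$ is a
sentinel that stays empty.

Let $\mu_j$ be the minimum key in $F_j$, or $\infty$ if $F_j$ is empty. Level
$j$ is a \emph{record} if $\mu_j<\mu_k$ for all $k>j$. In particular, $K$ is
always a record. We keep a set $S$ of levels, initially $\{K\}$, and we write
$\nxt(j)$ for its smallest member above $j$ and $\prv(j)$ for its largest
member below $j$. Algorithm~\ref{alg:heap} gives all operations.

\begin{algorithm}[ht]
\caption{The binary counter heap.}\label{alg:heap}
\begin{algorithmic}
\Procedure{Push}{$x,y$}
  \State $t\gets t+1$;\quad $j\gets\nu(t)$;\quad $F_j.\Push(x,y)$
  \State empty $F_0,\dots,F_{j-1}$ and push each of their elements onto $F_j$
  \State $\Fix(j),\Fix(j-1),\dots,\Fix(0)$
\EndProcedure
\Procedure{DecreaseKey}{$x,y$}
  \State $j\gets$ level of $x$;\quad $F_j.\Dec(x,y)$;\quad $\Fix(j)$
\EndProcedure
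\Procedure{Pop}{}
  \State $j\gets\min S$;\quad $x\gets F_j.\Pop()$
  \State $\Fix(j),\Fix(j-1),\dots,\Fix(0)$;\quad \textbf{return} $x$
\EndProcedure
\Procedure{Fix}{$j$}
  \State \textbf{if} $\mu_j<\mu_{\nxt(j)}$ \textbf{then} $S\gets S\cup\{j\}$
         \textbf{else} $S\gets S\setminus\{j\}$
  \State \textbf{while} $\prv(j)$ exists and $\mu_{\prv(j)}\ge\mu_j$
         \textbf{do} remove $\prv(j)$ from $S$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv}
Between operations:
\begin{enumerate}
\item[(a)] $F_j$ has at most $2^j$ elements, and it is empty if bit $j$ of $t$
is $0$;
\item[(b)] $S$ is the set of records.
\end{enumerate}
\end{invariant}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:heap} maintains Invariant~\ref{inv}, and {\normalfont\Pop}
returns an element of minimum key.
\end{lemma}

\begin{proof}
Both parts hold initially. For (a), the increment in \Push{} changes bit $j$ of
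$t$ from $0$ to $1$, clears the lower bits, and leaves the higher bits alone.
So $F_j$ was empty, it receives at most $1+\sum_{i<j}2^i=2^j$ elements, and the
lower heaps become empty.

For (b), note that among any levels $i,\dots,K$, the first record is the last
level that attains $\min(\mu_i,\dots,\mu_K)$. Taking $i=0$ shows that \Pop{}
selects a heap with the minimum key. Taking $i=j+1$ shows that if $S$ is
correct above $j$, then after $\Fix(j)$ it is correct at $j$ and above.

An operation with index $j$ changes no $\mu_k$ with $k>j$, so $S$ stays correct
above $j$. In \Push{} and \Pop{}, the calls $\Fix(j),\dots,\Fix(0)$ therefore
restore (b) one level at a time. In \Dec{}, only $\mu_j$ can change, and it
does not increase. Hence the new records below $j$ are exactly the old records
$i<j$ with $\mu_i<\mu_j$. Since $\mu_i$ increases along the old records below
$j$, the loop in $\Fix(j)$ removes precisely the others.
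\end{proof}

\begin{theorem}\label{thm:heap}
Suppose that $n$ elements are pushed onto $H$ and that all of them are
eventually popped. Let $h(x)$ be the level from which $x$ is popped, and let
$q$ be the number of key decreases. Then the total time is
$O\bigl(n+q+\sum_x h(x)\bigr)$.
\end{theorem}

\begin{proof}
We store $S$ as the bits of an integer below $2^{K+1}\le4n$. In $O(n)$ time, we
tabulate the lowest and the highest $1$-bit of all positive integers below
$4n$. Then each of $\nu(t)$, $\min S$, $\nxt(j)$, and $\prv(j)$ takes at most
one mask and one lookup. A call to \Fix{} adds at most one level to $S$, and
each iteration of its loop removes one. So \Fix{} takes amortized constant
time, and by Fact~\ref{fact:fib} so does \Dec{}.

We charge the remaining work to the elements. Every move raises the level of
the moved element. Hence $x$ is moved at most $h(x)$ times, at amortized
constant cost each. For the same reason, the push of $x$ has index $j\le h(x)$,
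so it costs $O(1+h(x))$ apart from the moves. The pop of $x$ acts on a
Fibonacci heap of size at most $2^{h(x)}$ and makes $1+h(x)$ calls to \Fix{}.
In total, $x$ is charged $O(1+h(x))$.
\end{proof}

\begin{corollary}\label{cor:time}
With a binary counter heap, Dijkstra's algorithm takes
$O\bigl(n+m+\sum_{v\in V}h(v)\bigr)$ time.
\end{corollary}

\section{Universal Optimality}\label{sec:universal}

Following~\cite{HRR25}, we call an order of $V$ a \emph{linearization} of
$(G,s)$ if it is the order by distance from $s$ under some weighting, and we
write $\ell(G,s)$ for the number of linearizations. Once $G$ and $s$ are fixed,
the output of an algorithm depends only on the outcomes of its comparisons. Its
decision tree thus has at least $\ell(G,s)$ leaves, and some weighting forces
$\Omega(\log\ell(G,s))$ comparisons. Adding the time to read the input, every
correct algorithm $A'$ satisfies
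\begin{equation}\label{eq:lower}
  \mathrm{Universal}(A',G,s)\in\Omega\bigl(n+m+\log\ell(G,s)\bigr).
\end{equation}

\paragraph{Our approach.}
Run Dijkstra's algorithm with a binary counter heap on any input $(G,s,w)$, and
number the calls to $H.\Push$ from $1$ to $n$. Let $\tau(v)$ be the number of
the last call that inserts or moves $v$, and let
\[
  V_t=\{v\in V:\tau(v)=t\}.
\]
The sets $V_1,\dots,V_n$, some of which may be empty, partition $V$. Call
number $t$ puts elements only into $F_{\nu(t)}$, so $h(v)=\nu(t)$ for all
$v\in V_t$. Few numbers $t$ have a large $\nu(t)$. A run can therefore be slow
only if some of the sets $V_t$ are large, and we show that large sets give many
linearizations.

\begin{lemma}\label{lem:orders}
$\prod_{t=1}^n|V_t|!\le\ell(G,s)$.
\end{lemma}

\begin{proof}
The product counts the orders $v_1,\dots,v_n$ of $V$ along which $\tau$ is
nondecreasing. We show that each such order is a linearization.

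A vertex $v\ne s$ is pushed during the scan of some edge $(u,v)$. By then, $u$
has left the heap for good, so $\tau(u)<\tau(v)$. Thus every vertex except $s$
has an edge from an earlier vertex of the order. In particular, $v_1=s$.

Give each edge $(v_i,v_k)$ the weight $|k-i|$, and give loops the weight $1$.
By the triangle inequality, every path from $v_1$ to $v_k$ has length at least
$k-1$. Stepping back from $v_k$ along edges from earlier vertices, we find a
path from $v_1$ to $v_k$ with increasing indices, and its length is exactly
$k-1$. So $v_k$ is at distance $k-1$ from $s$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:levels}
$\sum_{v\in V}h(v)\le 2\log\ell(G,s)+10n$.
\end{lemma}

\begin{proof}
Put $z_t=(3/2)^{\nu(t)}$. At most $n/2^j$ of the numbers $t\in\{1,\dots,n\}$
have $\nu(t)=j$, so $\sum_t z_t\le n\sum_{j\ge0}(3/4)^j=4n$. For $z>0$ and an
integer $p\ge0$, we have $z^p\le p!\,e^z$, because $z^p/p!$ is one term of the
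series for $e^z$. With Lemma~\ref{lem:orders}, this gives
\[
  (3/2)^{\sum_v h(v)}
  \;=\;\prod_{t=1}^n z_t^{\,|V_t|}
  \;\le\;\prod_{t=1}^n |V_t|!\;e^{z_t}
  \;\le\;\ell(G,s)\,e^{4n}.
\]
The claim follows since $2<(3/2)^2$ and $e^4<(3/2)^{10}$.
\end{proof}

We have arrived at the main theorem of~\cite{HHRTT24,HRR25}.

\begin{theorem}\label{thm:main}
Dijkstra's algorithm with a binary counter heap runs in
$O(n+m+\log\ell(G,s))$ time, and it is therefore universally optimal.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:time} and Lemma~\ref{lem:levels} give this bound for every
weighting, and it matches~\eqref{eq:lower}.
\end{proof}

The argument of~\cite{HRR25} applies to every timestamp optimal heap, as
defined in Section~\ref{sec:earlier}. Although we did not need that notion, we
recover this form of the theorem as well.

\begin{corollary}\label{cor:any}
Dijkstra's algorithm is universally optimal with any timestamp optimal heap.
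\end{corollary}

\begin{proof}
The vertices are popped in order of distance, so the sequence of pushes and
pops is the same for every heap. Execute it on a binary counter heap. One of
the pushes $t=a_v+1,\dots,b_v$ has $\nu(t)\ge\lfloor\log(b_v-a_v)\rfloor$, and
right after this push $v$ has level at least $\nu(t)$. Hence
$\log(b_v-a_v)<1+h(v)$. By Lemma~\ref{lem:levels}, a timestamp optimal heap
thus also yields the time bound $O(n+m+\log\ell(G,s))$.
\end{proof}

\section{Conclusion}

Dijkstra's algorithm becomes universally optimal once the logarithmic method is
applied to Fibonacci heaps, and the sets formed by the rebuilds witness the
matching lower bound. Compared with~\cite{HRR25}, the heap needs no second
Fibonacci heap per level, no melding, no time intervals, no search for the heap
that contains an element, and no relation between levels and ages. The analysis
needs no interval lemma, no probability, and no Stirling approximation.

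Our heap is tailored to its task. It knows $n$, and it charges the moves of an
element to its eventual pop, so we do not claim constant-time pushes for
elements that are never popped. Neither restriction matters for Dijkstra's
algorithm. Like the main theorem of~\cite{HRR25}, our result concerns running
time. We do not treat the modified algorithms that are also optimal when only
weight comparisons are counted. Finally, we still use the word RAM to find
$\prv$ and $\nxt$ in $S$, and we do not know whether the inverse-Ackermann
overhead of~\cite{HIRR26} can be avoided on a pointer machine.

\end{document}
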